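# The lowest quality factor for steady-state ground-state cooling of a levitated micromagnet

Claude

*Autonomous unpublished manuscript*

## Abstract

Squeezing and multichannel interference have been proposed as ways to cool a levitated micromagnet to its motional ground state despite a low quality factor $Q_c$. We determine exactly how low $Q_c$ can be. For white thermal noise, we derive in closed form the minimum steady-state occupancy over all controllers coupled to the magnet's position, whether linear or nonlinear, coherent or measurement-based. We also construct a controller that attains it. With $\bar n_c$ bath phonons, an occupancy below one is possible if and only if $Q_c>1.57\,\bar n_c$ for the usual thermal master equation, and $Q_c>0.585\,\bar n_c$ for a Brownian force. Explicit cavity–magnon designs reach $2.03\,\bar n_c$ and $0.78\,\bar n_c$, whereas a single squeezed cavity mode needs at least $3.37\,\bar n_c$ and $3.86\,\bar n_c$. The bound excludes a recently reported threshold of $Q_c\sim10^4$ at the bath temperature implied by that report. At the same temperature and under Brownian noise, our design holds a magnet with $Q_c=10^3$ at $0.48$ phonons of a magnon-stiffened trap.

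## I. Introduction

A levitated yttrium iron garnet (YIG) sphere combines a large mass with a magnon mode that couples to microwaves. This makes its center-of-mass (CM) motion a candidate for quantum experiments with massive objects [1,2]. The main obstacle to cooling it is thermal heating, since the quality factors measured in magnetic levitation lie between about $10^3$ and $10^7$ [1].

The required $Q_c$ has so far been studied scheme by scheme. For sideband cooling [3], Liu *et al.* found an optimized occupancy of about $1.8(\bar n_c/Q_c)^{2/3}$ and extrapolated it to the condition $Q_c>2.4\,\bar n_c$ [4]. Injected squeezing [5], intracavity squeezing [6,7] and their combination [8] suppress Stokes scattering in broad cavities. For intracavity squeezing, Gan *et al.* obtained $Q_c\gtrsim4\,\bar n_c$ [7]. Coherent controllers have been designed numerically and by loop shaping [9], and optimal feedback is known for continuous Gaussian measurements [10]. A general dynamical limit has been studied for weakly coupled systems [11].

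Recently, Chen *et al.* combined both kinds of squeezing with cavity and magnon cooling channels [1]. Using a weak-coupling rate formula, they reported ground-state cooling down to $Q_c=1.7\times10^4$. To our knowledge, the optimum over all schemes, with no restriction on coupling strength, has remained unknown.

Here we find this optimum. The key observation is that a single commutator function fixes both the thermal response of the magnet and its least possible quantum noise. The optimization over controllers then separates frequency by frequency and can be solved exactly. The optimum is attainable, and it improves on the thresholds of Refs. [4,7].

The same result shows that the threshold of Ref. [1] cannot be reached for the bare trap mode at that paper's bath occupancy. A lower $Q_c$ requires a change of target: either a transient state, as in pulsed cooling [12], or the ground state of a stiffer trap, as in optical dilution [13]. We obtain the exact threshold for a stiffer trap as well.

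Sections II and III give the model and its Langevin equations. Section IV introduces two controllers. Section V proves the limit, shows that the first controller attains it, and solves the second exactly. Section VI evaluates the thresholds, Sec. VII discusses implementation, and Sec. VIII concludes. All our numerical values are evaluations of closed formulas.

## II. Theoretical model

We set $\hbar=1$ and measure frequencies in units of the trap frequency $\omega_c$. The CM mode is $c=(x+ip)/\sqrt2$. Its occupancy $n_c$ is given by

$$E\equiv\langle x^2+p^2\rangle=2n_c+1 .$$

As in Ref. [1], ground-state cooling means $n_c<1$ in the steady state.

The cavity mode $a$ and the Kittel magnon mode $m$ interact through $g_{am}(a^\dagger m+am^\dagger)$ multiplied by the cavity mode function at the position of the sphere [1,2]. Neither this term nor the drives contain $p$. Even before linearization, the Hamiltonian therefore has the form

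$$H=\tfrac12p^2+V(t),\qquad [V(t),x]=0. \tag{1}$$

We call any such $V$ a *controller*. It may involve any number of auxiliary systems and reservoirs in any state, with arbitrary nonlinearities and coupling strengths. Position measurement with force feedback is included by treating the meter and its record as auxiliary systems.

We make two assumptions:

1. The controller has access to the thermal bath of the magnet only through the magnet.
2. The CM motion reaches a steady state, meaning that its two-time second moments are finite, continuous, and depend only on the time difference.

Periodic protocols are covered by giving their clock a uniformly random phase. In that case $n_c$ is the cycle average.

## III. Quantum Langevin equations

Let $\gamma_c=1/Q_c$. The bath heats the magnet at the rate

$$\Gamma=\gamma_c\bar n_c=\bar n_c/Q_c .$$

We work in the limit $\bar n_c,Q_c\to\infty$ at fixed $\Gamma$. The bath then adds $-\xi_p(t)x+\xi_x(t)p$ to $H$, so that

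$$\dot x=p+\xi_x,\qquad \dot p=i[V,p]+\xi_p . \tag{2}$$

The $\xi_j$ are independent classical Gaussian noises with $\langle\xi_j(t)\xi_j(t')\rangle=D_j\delta(t-t')$. We treat both standard baths.

- **Model I (isotropic):** $D_x=D_p=\Gamma$. This is the thermal Lindblad equation used in Refs. [1,4,7]. Appendix A extends our lower bound to finite $\gamma_c$.
- **Model F (force):** $D_x=0$ and $D_p=2\Gamma$. This is Brownian motion without a rotating-wave approximation for the bath. It is the appropriate description of a fluctuating force when cooling rates approach $\omega_c$. The accompanying friction acts through $x$, so the lower bound already includes it as part of the controller.

## IV. Effective Hamiltonians

**(i) Band-limited channel.** The first controller is a spring together with a continuum of modes in vacuum:

$$V=\tfrac12Kx^2+\int d\omega\,\big[\omega\, b_\omega^\dagger b_\omega+g(\omega)\,x\,(b_\omega+b_\omega^\dagger)\big]. \tag{3}$$

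In the frame of the drive, it describes a cooling channel whose density of states is shaped by a filter.

**(ii) Dual channel.** The second controller is the linearized Hamiltonian of Ref. [1]:

$$V=\tfrac12x^2+\Delta_aa^\dagger a+\varepsilon_aa^{\dagger2}+\varepsilon_a^*a^2+\Delta_mm^\dagger m+2x\,(J_{ac}X+J_{mc}X_m). \tag{4}$$

Here $a=(X+iY)/\sqrt2$ and $X_m=(m+m^\dagger)/\sqrt2$ describe fluctuations, with linewidths $\gamma_a$ and $\gamma_m$. We choose the mean cavity and magnon amplitudes in quadrature. The mean force then vanishes, and so does the direct cavity–magnon coupling $J_{am}$ of Ref. [1].

We give the two channels different tasks: the cavity removes energy, while the magnon acts as a spring. Take $|\Delta_m|\to\infty$ at fixed

$$K_m=-\frac{4J_{mc}^2\Delta_m}{\Delta_m^2+\gamma_m^2/4}.$$

The magnon then replaces $\tfrac12x^2$ by $\tfrac12Kx^2$, with $K=1+K_m$. Appendix B shows that the error in $n_c$ is $O(1/|\Delta_m|)$ for any fixed magnon linewidth and temperature.

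Define $\Delta_\pm=\Delta_a\pm2\,\mathrm{Re}\,\varepsilon_a$ and $\kappa_\pm=\gamma_a/2\pm2\,\mathrm{Im}\,\varepsilon_a$. The cavity obeys

$$\begin{aligned}\dot X&=-\kappa_-X+\Delta_-Y+\sqrt{\gamma_a}\,X_{\rm in},\\ \dot Y&=-\Delta_+X-\kappa_+Y-2J_{ac}x+\sqrt{\gamma_a}\,Y_{\rm in}.\end{aligned} \tag{5}$$

## V. Noise spectra and the cooling limit

For $\lambda>1$, put $S=\sqrt{\lambda^2-1}$ and $\theta=\arccos(1/\lambda)$. Define $E_*(\Gamma)=2n_*(\Gamma)+1$ parametrically by

$$\text{Model I:}\qquad \Gamma=\frac{\lambda\theta-\operatorname{arcosh}\lambda}{2\pi},\qquad E_*=\frac{\lambda^2\theta-S}{4\pi\Gamma}, \tag{6}$$

$$\text{Model F:}\qquad \Gamma=\frac{\lambda(S-\theta)}{2\pi},\qquad E_*=\frac{S+\frac43S^3-\lambda^2\theta}{4\pi\Gamma}. \tag{7}$$

In both cases $\Gamma$ increases from $0$ to $\infty$ with $\lambda$.

**Main result.** *Every controller has $n_c\ge n_*(\Gamma)$. For every $\Gamma>0$, a controller of the form (3) has $n_c=n_*(\Gamma)$.*

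### A. Lower bound for all controllers

*Commutators.* Let $C(t)=i\langle[x(t),x(0)]\rangle$, where the brackets include the noise average. This function is real and odd. Since $\xi_x$ is a c-number, the first of Eqs. (2) gives

$$i\langle[p(t),x(0)]\rangle=\dot C,\quad i\langle[x(t),p(0)]\rangle=-\dot C,\quad i\langle[p(t),p(0)]\rangle=-\ddot C . \tag{8}$$

In particular, $\dot C(0)=1$.

*Thermal part.* For each noise realization, any Heisenberg operator $O(t)$, and $t'<t$, Kubo's formula gives

$$\frac{\delta O(t)}{\delta\xi_p(t')}=i[O(t),x(t')],\qquad \frac{\delta O(t)}{\delta\xi_x(t')}=-i[O(t),p(t')].$$

Both derivatives vanish for $t'>t$. Gaussian integration by parts [14] gives

$$\langle O(t)\xi_j(t')\rangle=D_j\left\langle\frac{\delta O(t)}{\delta\xi_j(t')}\right\rangle .$$

Neither identity requires linear dynamics.

Now project $x(t)$ and $p(t)$ onto the linear functionals of the noise, using the inner product $\langle O_1^\dagger O_2\rangle$. By these identities and Eq. (8), the orthogonal projections are

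$$\begin{aligned}x_\parallel(t)&=\int_0^\infty d\tau\,\big[C(\tau)\xi_p(t-\tau)+\dot C(\tau)\xi_x(t-\tau)\big],\\ p_\parallel(t)&=\int_0^\infty d\tau\,\big[\dot C(\tau)\xi_p(t-\tau)+\ddot C(\tau)\xi_x(t-\tau)\big].\end{aligned}$$

Write $x_\perp=x-x_\parallel$ and $p_\perp=p-p_\parallel$. Orthogonality gives

$$E=\langle x_\perp^2+p_\perp^2\rangle+\int_0^\infty dt\,\big[D_p(C^2+\dot C^2)+D_x(\dot C^2+\ddot C^2)\big]. \tag{9}$$

Since $D_p>0$ and $E$ is finite, $C$ is square integrable. It therefore has a sine transform $\rho$:

$$C(t)=\frac2\pi\int_0^\infty\rho(\Omega)\sin\Omega t\,d\Omega . \tag{10}$$

By Parseval's identity, the integral in Eq. (9) equals

$$\frac2\pi\int_0^\infty(1+\Omega^2)(D_p+D_x\Omega^2)\,\rho^2\,d\Omega. \tag{11}$$

*Quantum part.* We next use the standard fact that symmetrized noise is at least as large as the commutator spectrum [15]. The projection $x_\parallel$ is a c-number, so $x_\perp$ has the same commutator as $x$. By Bochner's theorem,

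$$\langle x_\perp(t)x_\perp(0)\rangle=\int e^{-i\Omega t}\,d\Sigma(\Omega)$$

for a finite positive measure $\Sigma$. Hence $C(t)=2\int\sin\Omega t\,d\Sigma$. Comparison with Eq. (10) shows that $\rho\,d\Omega/\pi$ is the difference between the weights of $\Sigma$ at $\Omega$ and at $-\Omega$. The sum of the two weights is at least the modulus of their difference.

The same argument applies to $p_\perp$, whose commutator function $-\ddot C$ has sine transform $\Omega^2\rho$. Thus

$$\langle x_\perp^2+p_\perp^2\rangle\ge\frac1\pi\int_0^\infty(1+\Omega^2)\,|\rho|\,d\Omega . \tag{12}$$

This also justifies differentiating Eq. (10) twice under the integral.

*Optimization.* Define

$$f=(1+\Omega^2)\rho,\qquad u=\frac{2\Omega}{1+\Omega^2},\qquad w=\begin{cases}1&\text{(Model I)},\\ 2/(1+\Omega^2)&\text{(Model F)}.\end{cases}$$

Equations (9)–(12) and the condition $\dot C(0)=1$ become

$$E\ge\mathcal E[f]\equiv\frac1\pi\int_0^\infty\big(|f|+2\Gamma wf^2\big)\,d\Omega,\qquad \frac1\pi\int_0^\infty uf\,d\Omega=1. \tag{13}$$

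At each frequency, $|f|+2\Gamma wf^2-\lambda uf$ is minimized over real $f$ by

$$f_*=\frac{\max(\lambda u-1,\,0)}{4\Gamma w}. \tag{14}$$

Choose $\lambda$ so that $f_*$ satisfies the constraint in Eq. (13). Integrating the pointwise inequality gives, for every $f$,

$$\mathcal E[f]\ge\mathcal E[f_*]+\lambda\left(\frac1\pi\int_0^\infty uf\,d\Omega-1\right). \tag{15}$$

The last term vanishes by the constraint, so $E\ge\mathcal E[f_*]$.

To evaluate this bound, substitute $\Omega=e^y$, so that $u=\operatorname{sech}y$. The support of $f_*$ is $|y|\le\operatorname{arcosh}\lambda$. The even part of $d\Omega/w$ is $W(y)\,dy$, with $W=\cosh y$ in Model I and $W=\cosh y\cosh2y$ in Model F. Integrating over the support,

$$4\pi\Gamma=\int(\lambda u-1)\,u\,W\,dy,\qquad 8\pi\Gamma\,\mathcal E[f_*]=\int(\lambda^2u^2-1)\,W\,dy .$$

On this interval, the integrals of $\operatorname{sech}y$, $\cosh y$, $\cosh2y$ and $\cosh y\cosh2y$ are $2\theta$, $2S$, $2\lambda S$ and $2S+\frac43S^3$, respectively. Together with $\operatorname{sech}y\cosh2y=2\cosh y-\operatorname{sech}y$, these give Eqs. (6) and (7). This proves the lower bound.

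### B. The band-limited channel attains the bound

The function $\rho_*=f_*/(1+\Omega^2)$ is nonnegative, Lipschitz, and supported on the band $[\lambda-S,\lambda+S]$. We realize it with an oscillator bath, in the manner of Ref. [16]. Define

$$G(\zeta)=\frac2\pi\int\frac{\omega\rho_*(\omega)\,d\omega}{\omega^2-\zeta},\qquad \chi(\omega)=G(\omega^2+i0),$$

and choose in Eq. (3)

$$K=\frac2\pi\int\omega^3\rho_*\,d\omega,\qquad g(\omega)^2=\frac{\rho_*(\omega)}{\pi|\chi(\omega)|^2}. \tag{16}$$

Because $\rho_*$ is Lipschitz, $G$ extends continuously to the real axis from above. It has no zero there. Inside the band its imaginary part is $\rho_*>0$, and elsewhere its integrand has a fixed sign.

Thus $-1/G$ maps the upper half-plane into itself and has continuous boundary values. On the band, its imaginary part is $\pi g^2$, and off the band it is real. The normalization in Eq. (13) gives $-1/G=\zeta-K+O(1/\zeta)$ at infinity. Its Herglotz representation is therefore

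$$\frac1{G(\zeta)}=K-\zeta-\int\frac{2\omega g(\omega)^2\,d\omega}{\omega^2-\zeta}.$$

The right-hand side is exactly the inverse susceptibility obtained by eliminating the modes $b_\omega$ from Eq. (3).

Start the continuum in vacuum, and let $F_0$ be the force due to its free evolution. With $C$ given by Eq. (10) for $\rho=\rho_*$, the solution is

$$x(t)=\dot C(t)x(0)+C(t)p(0)+\int_0^td\tau\,\big[C(\tau)(F_0+\xi_p)(t-\tau)+\dot C(\tau)\xi_x(t-\tau)\big].$$

The formula for $p(t)$ has one more derivative on each kernel.

The initial-value terms decay by the Riemann–Lebesgue lemma. The remaining variances converge because the kernels are square integrable and $g$ is bounded. The thermal noise contributes Eq. (11) to $E$. The vacuum contributes

$$\int(1+\omega^2)\,|\chi|^2g^2\,d\omega=\frac1\pi\int(1+\omega^2)\rho_*\,d\omega,$$

which saturates Eq. (12). Hence $E\to E_*$ from any CM state of finite energy. This completes the proof of the main result.

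### C. Exact solution of the dual-channel scheme

Let $z$ denote $d/dt$, and define

$$A=4J_{ac}^2\Delta_-,\qquad B=\kappa_+\kappa_-+\Delta_+\Delta_-,\qquad k=K-A/B .$$

The number $k$ is the net static stiffness felt by the magnet. Also define

$$M=z^2+\gamma_az+B,$$

$$P=(z^2+K)M-A=z^4+\gamma_az^3+(K+B)z^2+K\gamma_az+kB .$$

Eliminating the cavity from Eqs. (2) and (5) gives

$$Px=M\xi_p+zM\xi_x-N,\qquad Pp=zM\xi_p-(KM-A)\xi_x-zN, \tag{17}$$

where $N=2J_{ac}\sqrt{\gamma_a}\,(zX_{\rm in}+Z_{\rm in})$ and $Z_{\rm in}=\kappa_+X_{\rm in}+\Delta_-Y_{\rm in}$. By the Routh–Hurwitz test, the system is stable exactly when $B>0$ and $0<k<K$.

The uncertainty relation requires the white-noise intensities of $X_{\rm in}$ and $Z_{\rm in}$ to have a product of at least $\Delta_-^2/4$. For any $\nu>0$, a pure squeezed vacuum attains the values $\Delta_-/(2\nu)$ and $\Delta_-\nu/2$. The symmetrized spectrum of $N$ is then $\tfrac12A\gamma_a(\Omega^2/\nu+\nu)$.

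We need the integrals $I_j=\int\Omega^{2j}|P(-i\Omega)|^{-2}\,d\Omega/2\pi$. They are the variances of the derivatives of a process $q$ for which $Pq$ is unit white noise. Multiplying this equation by $q$ and by its first three derivatives, and averaging, gives

$$kBI_0-(K+B)I_1+I_2=0,\qquad I_2=KI_1,$$

$$kBI_1-(K+B)I_2+I_3=0,\qquad \gamma_a(I_3-KI_2)=\tfrac12 .$$

The solution is

$$(I_0,I_1,I_2,I_3)=\frac{(1/k,\;1,\;K,\;K^2+A)}{2A\gamma_a}.$$

Writing $\|\cdot\|^2=\int|\cdot|^2\,d\Omega/2\pi$, we obtain

$$\begin{aligned}2A\gamma_a\|M/P\|^2&=B^2/k-2B+(K+\gamma_a^2),\\ 2A\gamma_a\|zM/P\|^2&=B^2-(K+k)B+K(K+\gamma_a^2),\\ 2A\gamma_a\|(KM-A)/P\|^2&=kB^2-2kKB+K^2(K+\gamma_a^2).\end{aligned}$$

Adding the contributions in Eq. (17) gives, at any cavity coupling strength,

$$2n_c+1=\frac14\left[\frac{1+K}{\nu}+\nu\Big(1+\frac1k\Big)\right]+\Gamma\,T. \tag{18}$$

The thermal coefficients for the two models are

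$$T_{\rm I}=\frac{(1+k)^2B^2/k-2(1+k)(1+K)B+(1+K)^2(K+\gamma_a^2)}{2\gamma_aB(K-k)}, \tag{19}$$

$$T_{\rm F}=\frac{(1+1/k)B^2-(2+K+k)B+(1+K)(K+\gamma_a^2)}{\gamma_aB(K-k)}. \tag{20}$$

The best squeezing is $\nu^2=(1+K)/(1+1/k)$. It reduces the first term of Eq. (18) to $\tfrac12\sqrt{(1+K)(1+1/k)}$. As a check, setting $K=\nu=\Delta_-=1$ and $\kappa_+=0$ in Model I reproduces the general cooling formula of Ref. [7].

## VI. Quality-factor analysis

### A. Optimal thresholds

The condition $n_*=1$ gives $(\lambda,\Gamma)\simeq(4.589,\,0.636)$ in Eq. (6) and $(4.079,\,1.709)$ in Eq. (7). To the digits shown, ground-state cooling is therefore possible if and only if

$$\boxed{\;Q_c>1.57\,\bar n_c\ \ \text{(Model I)},\qquad Q_c>0.585\,\bar n_c\ \ \text{(Model F)}.\;} \tag{21}$$

For small $\theta$, both models give $\Gamma\simeq\theta^3/6\pi$ and $E_*\simeq1+3\theta^2/10$. Hence, at high $Q_c$,

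$$n_*\simeq\frac3{20}\left(\frac{6\pi\bar n_c}{Q_c}\right)^{2/3}\simeq1.06\left(\frac{\bar n_c}{Q_c}\right)^{2/3}. \tag{22}$$

No controller can improve the exponent $2/3$ found for sideband cooling in Ref. [4]. The optimal prefactor is $1.06$, compared with $1.8$ there.

### B. Dual-channel designs and earlier schemes

*Design 1* keeps the cavity linewidth of Ref. [1]:

$$\gamma_a=\tfrac83,\qquad K=\tfrac72,\qquad k=1,\qquad B=\tfrac{22}3,\qquad \nu=\tfrac32 .$$

Since $k=1$, the magnon spring exactly cancels the static softening caused by the cavity. Equations (18)–(20) give

$$n_c=\tfrac14+1.524\,\Gamma\ \ \text{(Model I)},\qquad n_c=\tfrac14+1.101\,\Gamma\ \ \text{(Model F)}. \tag{23}$$

The characteristic polynomial factors as

$$P\simeq(z^2+0.937z+0.880)(z^2+1.729z+8.333).$$

The slowest energy relaxation rate is thus $0.94\,\omega_c$. This exceeds the perturbative rate $0.711\,\omega_c$ behind the 180-fold enhancement reported in Ref. [1].

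*Design 2* is chosen for Model F:

$$\gamma_a=\tfrac{15}4,\qquad K=11,\qquad k=4,\qquad B=\tfrac{31}2,\qquad \nu^2=\tfrac{48}5 .$$

It gives $n_c=0.468+0.415\,\Gamma$.

Setting $K=1$ in Eq. (18) describes a single cooling mode with any detuning, linewidth, coupling, intracavity squeezing and broadband injected squeezing. We minimize over $B$ with the arithmetic–geometric mean inequality. We then minimize over $\gamma_a$ using

$$\min_{\gamma>0}\frac{\alpha\sqrt{1+\gamma^2}-\beta}{\gamma}=\sqrt{\alpha^2-\beta^2}\qquad(\alpha>\beta>0).$$

The results are

$$T_{\rm I}^{\min}=\frac{2(1+k)}{\sqrt{k(1-k)}},\qquad T_{\rm F}^{\min}=\sqrt{\frac{8(1+k)}{k(1-k)}-1}.$$

The largest tolerable $\Gamma$ is the maximum of $\big[3-\sqrt{(1+k)/(2k)}\,\big]/T^{\min}$ over $0<k<1$. It is $0.297$ at $k\simeq0.46$ in Model I, and $0.259$ at $k\simeq0.52$ in Model F.

The table collects the threshold values of $Q_c/\bar n_c$.

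| Scheme | Model I | Model F |
|---|---|---|
| Intracavity squeezing, estimate of Ref. [7] | 4 | – |
| Sideband cooling, extrapolation of Ref. [4] | 2.4 | – |
| Best single mode with any broadband squeezing | 3.37 | 3.86 |
| Continuous position measurement with feedback (Appendix C) | – | $\ge1$ |
| **Dual-channel designs 1 (Model I) and 2 (Model F)** | **2.03** | **0.78** |
| **Optimum over all controllers** | **1.57** | **0.585** |

The third row shows that a single mode cannot actually reach the extrapolated value $2.4$. The dual-channel design goes below it.

### C. Consequence for the threshold of Ref. [1]

The main text of Ref. [1] does not list $\bar n_c$, but its single-channel data determine it. It uses

$$n_c=\frac{\gamma_c\bar n_c+\Gamma_+}{\gamma_c+\Gamma_--\Gamma_+}$$

with $\gamma_c=10^{-7}$, $\Gamma_-=0.005$ and $\Gamma_+=0.001$, and reports $n_c=4.926$. This gives $\bar n_c=1.87\times10^5$, or about $0.45$ K at $\omega_c/2\pi=50$ kHz. The same value reproduces its dual-channel occupancy of $0.030$.

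At this $\bar n_c$, Eq. (21) requires $Q_c>2.9\times10^5$ in the model of Ref. [1]. At the reported threshold $Q_c=1.7\times10^4$, Eq. (6) and Appendix A give $n_c>11.9$ for every controller. At $Q_c=10^7$ they give $n_c>0.07$.

The reported values are therefore unattainable. At the reported threshold, the rate formula would need a cooling rate of about $11\,\omega_c$, far outside the weak-coupling regime in which it holds.

### D. Lower quality factors in a stiffened trap

Consider instead the ground state of a trap with frequency $s\omega_c$. Its occupancy $n_s$ is defined by

$$2n_s+1=\langle sx^2+p^2/s\rangle .$$

The change of variables $x'=\sqrt s\,x$, $p'=p/\sqrt s$, $t'=st$ preserves the form of Eqs. (1) and (2). It sends $D_p\to D_p/s^2$ and leaves $D_x$ unchanged. This scaling underlies optical dilution [13].

In Model F, our main result then gives the exact optimum $n_s=n_*(\Gamma/s^2)$. Thus $n_s<1$ is attainable if and only if

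$$Q_c>0.585\,\bar n_c/s^2, \tag{24}$$

where $Q_c$ and $\bar n_c$ still refer to the bare trap. For $Q_c=10^3$ and $\bar n_c=1.87\times10^5$, the least sufficient stiffening is $s\simeq10.5$.

Design 1 carries over to the primed variables, with the magnon supplying the stiffness $K-s^{-2}$. Because $k=1$, the frequency $s\omega_c$ is that of the actual static potential holding the magnet. Taking $s=30$, Eq. (23) gives

$$n_s=\tfrac14+1.101\times\frac{187}{900}\simeq0.48\qquad\text{at }Q_c=10^3 . \tag{25}$$

This quality factor is 17 times lower than the lowest threshold reported in Ref. [1], at the same temperature. The comparison has two qualifications. The cooled state is squeezed relative to the bare trap, as our bound requires. The gain also relies on the noise being a force, since the position diffusion of Model I is not diluted.

## VII. Discussion on experimental implementation

Design 1 uses the same components as Ref. [1]. Choosing $\mathrm{Im}\,\varepsilon_a=-\gamma_a/4$ makes $\kappa_+=0$. The remaining settings follow from

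$$\Delta_-=\frac{A}{4J_{ac}^2},\qquad \Delta_+=\frac B{\Delta_-},\qquad e^{2r_s}=\frac{\Delta_-}{\nu},$$

where $r_s$ is the injected squeezing parameter and $A=55/3$.

The choice $J_{ac}=0.2$ requires $r_s\simeq2.17$, and both values lie in the range considered in Ref. [1]. Alternatively, $J_{ac}\simeq1.75$, $\Delta_a\simeq3.19$ and $\varepsilon_a\simeq0.85-0.67i$ give the same occupancy with vacuum input. In this version, internal cavity loss into a cold environment simply counts toward $\gamma_a$.

The magnon spring is the demanding element. At $|\Delta_m|=100$, Design 1 needs $J_{mc}\simeq8$, far above the value $0.05$ mainly used in Ref. [1]. Any other low-noise spring could replace it.

In the stiffened trap, linewidths and detunings scale as $s$, and the couplings scale as $s^{3/2}$. Equation (25) corresponds to a $1.5$ MHz trap and a $4$ MHz cavity linewidth.

We have not assessed drive-induced heating, magnon nonlinearity or pump phase noise. Our constructions therefore establish what the model permits, and do not establish feasibility for a particular device. The lower bound is unaffected by such imperfections, provided they act through the position of the magnet.

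## VIII. Conclusion

We have obtained the minimum steady-state occupancy of a position-coupled oscillator under white thermal noise, together with a controller that attains it. The critical quality factor is $1.57\,\bar n_c$ for the thermal master equation and $0.585\,\bar n_c$ for a Brownian force. No amount of squeezing, interference or feedback can lower these values.

Using the cavity for cooling and the magnon as a spring comes within a factor of $1.34$ of both limits and outperforms every single-mode scheme of Sec. VI B. Under force noise, the same arrangement reaches the ground state of a stiffened trap at $Q_c=10^3$. The corresponding optimum for colored thermal noise remains open.

## Appendix A: Finite damping in Model I

The thermal input is a vacuum field plus classical noise of intensity $\bar n_c$. With $\epsilon=\gamma_c/2$,

$$\dot x=p-\epsilon x+\xi_x+\sqrt{\gamma_c}\,x_{\rm in}.$$

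The vacuum input commutes with earlier system operators. For a later system operator, input–output theory gives $[O(t),\sqrt{\gamma_c}\,x_{\rm in}(t')]=\gamma_c[O(t),x(t')]$ [17].

For $t>0$, Eqs. (8) and (9) therefore hold with $\dot C$ and $\ddot C$ replaced by

$$C_1=(\partial_t+\epsilon)C,\qquad C_2=(\partial_t+\epsilon)C_1,$$

where $C(0)=0$ and $C_1(0)=1$. All time integrals below run over $(0,\infty)$.

Let $f$ be the sine transform of $h=C-C_2$, normalized as in Eq. (10). The function $h$ is the sum of the commutator functions of $x$ and $p$. The argument for Eq. (12) thus gives $\langle x_\perp^2+p_\perp^2\rangle\ge\frac1\pi\int|f|\,d\Omega$.

Integration by parts gives $\int(C_1^2+CC_2)\,dt=2\epsilon^2\int C^2dt\ge0$. Hence

$$\int(C^2+2C_1^2+C_2^2)\,dt\ge\int h^2dt=\frac2\pi\int f^2d\Omega,$$

so $E\ge\mathcal E[f]$ still holds.

Only the constraint changes. Taking the Laplace transform of $h$ at the point $1$,

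$$\frac1\pi\int uf\,d\Omega=\int e^{-t}h\,dt=1-(2\epsilon+\epsilon^2)\int e^{-t}C\,dt .$$

By the Cauchy–Schwarz inequality and Eq. (9), the last integral has modulus at most $\sqrt{E/(2\Gamma)}$. If $E<E_*$, this is at most $\sqrt{E_*/(2\Gamma)}$. Equation (15) therefore gives, in every case,

$$E\ge E_*-\lambda\Big(\gamma_c+\frac{\gamma_c^2}4\Big)\sqrt{\frac{E_*}{2\Gamma}} .$$

For the examples in Sec. VI C, the correction to $n_c$ is below $2\times10^{-3}$.

## Appendix B: The magnon as a spring

Put $v^2=\Delta_m^2+\gamma_m^2/4$ and $M_m=z^2+\gamma_mz+v^2$. Eliminating the magnon adds $K_mv^2/M_m$ to the inverse susceptibility. The ideal susceptibility $\chi_0=M/P$ therefore becomes $\chi_0/(1+L)$, where

$$L=-K_m\chi_0\,\frac{z^2+\gamma_mz}{M_m}.$$

On the imaginary axis,

$$|\chi_0|\le\frac{\text{const}}{1+\Omega^2},\qquad |M_m|\ge\gamma_m|\Delta_m|,\qquad \|1/M_m\|^2=\frac1{2\gamma_mv^2}.$$

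Hence both $\sup|L|$ and $\|L\|$ are $O(1/v)$.

The function $L$ is analytic for $\mathrm{Re}\,z\ge0$ and vanishes at infinity. By the maximum principle, $1+L$ has no zero there when $v$ is large, so the system remains stable. The same two bounds show that every variance arising from Eq. (17) changes by $O(1/v)$.

The magnon also exerts a noise force, with spectrum $4J_{mc}^2\gamma_m(\bar n_m+\tfrac12)(\Omega^2+v^2)/|M_m|^2$. Since $J_{mc}^2=O(v)$, its contribution to $E$ is at most a constant times

$$v\int\frac{(\Omega^2+v^2)\,d\Omega}{(1+\Omega^2)\,|M_m|^2}.$$

For $|\Omega|<v/2$ we have $|M_m|\ge3v^2/4$. For $|\Omega|\ge v/2$ we have $(\Omega^2+v^2)/(1+\Omega^2)\le5$. Both ranges contribute $O(v^{-2})$ to the integral, so the added occupancy is $O(1/v)$.

## Appendix C: Benchmark for measurement feedback

Consider Model F with an ideal continuous position measurement of strength $\mu$, any static stiffness $K$, and any feedback force. The conditional variances $V_x$, $V_p$ and covariance $V_c$ obey the steady Kalman equations [10]

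$$V_c=2\mu V_x^2,\qquad V_p=KV_x+4\mu V_xV_c,\qquad 2KV_c+4\mu V_c^2=\mu+2\Gamma .$$

Eliminating $K$ and $\mu$ gives

$$V_p=\frac{V_c^2+\frac14}{V_x}+\frac{\Gamma V_x}{V_c}.$$

The conditional means satisfy $d\bar x=\bar p\,dt+\sqrt{2V_c}\,dW$, where $dW$ is a Wiener increment. Stationarity forces $\langle\bar x\bar p\rangle=-V_c$, so $\langle\bar x^2+\bar p^2\rangle\ge2V_c$. Therefore

$$E\ge V_x+V_p+2V_c\ge\sqrt{(1+\Gamma/V_c)(1+4V_c^2)}+2V_c\ge1+2\sqrt\Gamma .$$

The last step follows from the identity

$$(1+\Gamma/V_c)(1+4V_c^2)-(1+2\sqrt\Gamma-2V_c)^2=\Big[2\sqrt{V_c}\,(1+\sqrt\Gamma)-\sqrt{\Gamma/V_c}\,\Big]^2 .$$

Thus $n_c\ge\sqrt\Gamma$, and ground-state cooling by this method requires $Q_c>\bar n_c$.
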